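\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Positive solutions and attractive potentials]{Positive solutions of elliptic equations with arbitrary attractive potentials: a critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

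\begin{abstract}
We prove that for $N\le 4$ and every potential $W\ge0$, the equation $-\Delta u=Wu$ has at most one positive solution in $\R^N$, up to a constant factor. For $N\ge5$ the cone of positive solutions can be infinite dimensional. In low dimensions we also obtain a sharp two-sided Green function estimate and an integral test for criticality.

More generally, let $P$ be a symmetric operator on a manifold whose Na\"im kernel $K$ is quasimetric. We show that $P-\lambda W$ has the same Martin boundary as $P$ for every $W\ge0$ and every $\lambda\ge0$ below the generalized principal eigenvalue. A boundary Harnack principle holds uniformly up to that eigenvalue, for all $W$, if and only if $K^{-1/\gamma}$ is equivalent to a metric for some $\gamma<3$.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35B09; Secondary 31C35, 35B53, 35J08.
\end{abstract}

\maketitle

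\section{Introduction}

Let $M$ be a connected, noncompact, smooth Riemannian manifold of dimension $N\ge2$. It carries a measure $\mathrm dm$ whose density is locally bounded away from zero and infinity. We work with symmetric operators
\begin{equation}\label{P}
Pu=-\dv(A\nabla u)+V_0u .
\end{equation}
The divergence is taken with respect to $\mathrm dm$, and $A$ is measurable, symmetric and locally uniformly elliptic. All potentials, including $V_0$, are real and lie in $L^q_{\rm loc}$ for some $q>N/2$. Solutions are understood in the weak sense and are taken continuous. We write $\cC_P(M)$ for the cone of positive solutions of $Pu=0$ in $M$. For $W\ge0$, the generalized principal eigenvalue is
\[
\lambda_0(P,W,M):=\sup\{\lambda\in\R\mid \cC_{P-\lambda W}(M)\ne\emptyset\}.
\]

Classical perturbation theory describes $\cC_{P-W}(M)$ when $W$ is small at infinity, either pointwise or in terms of the Green function of $P$; see \cite{An87,GP,Mu86,Mu97,P89,P94} and the survey \cite{Psurvey}. Our purpose is to describe this cone for attractive perturbations, $W\ge0$, with no smallness assumption. We obtain three results.

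\begin{enumerate}
\item The cone $\cC_{-\Delta-W}(\R^N)$ is at most one dimensional for every $W\ge0$ if and only if $N\le4$ (Theorems~\ref{thm-liouville} and~\ref{thm-counter}). The positive part also holds for uniformly elliptic operators, and on manifolds of nonnegative Ricci curvature.
\item For $N=3,4$ and $h\in\cC_{-\Delta-W}(\R^N)$, the Green function of $-\Delta-W$ is equivalent to
\[
h(x)h(y)\int_{|x-y|}^\infty\frac{\mathrm dr}{r^{N-1}\big(\inf_{B(x,r)}h\big)^2},
\]
with absolute constants. The operator is critical exactly when the integral diverges (Theorem~\ref{thm-liouville}).
\item If the Na\"im kernel of $P$ is quasimetric, then $P$ and $P-\lambda W$ have the same Martin boundary for all $W\ge0$ and $0\le\lambda<\lambda_0(P,W,M)$. We characterize the operators $P$ for which the underlying boundary Harnack principle persists, uniformly in $W$, up to $\lambda_0$ (Theorem~\ref{thm-martin}).
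\end{enumerate}

The paper is organized as follows. Section~\ref{sec-pre} collects the standard facts that we use, and Section~\ref{sec-aims} states the problems and reviews earlier work. Section~\ref{sec-key} contains the main estimate, a Harnack inequality for the quotient of two solutions of an integral equation. It yields the Liouville theorem and the Green function estimate in Section~\ref{sec-liouville}. The counterexamples for $N\ge5$ are constructed in Section~\ref{sec-counter}. Section~\ref{sec-martin} treats the Martin boundary, and Section~\ref{sec-hyp} applies the results to the hyperbolic space.

\section{Preliminaries}\label{sec-pre}

We write $f_1\asymp f_2$, and call $f_1,f_2$ \emph{equivalent}, if $f_1/f_2$ is bounded between two positive constants. The letters $C,c$ denote positive constants that may change from line to line. For a kernel $k$ and a measure $\mu$ we put $k\mu(x):=\int k(x,y)\dd\mu(y)$, and we identify a function $f$ with the measure $f\dd m$.

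\subsection{Criticality theory}
We refer to \cite{Mu97,P89,Psurvey} for this subsection. Suppose that $\cC_P(M)\ne\emptyset$. The operator $P$ is \emph{subcritical} if the Dirichlet Green functions $G^D_P$ increase to a finite limit $G=G^M_P$ along an exhaustion of $M$. Otherwise it is \emph{critical}, and then $\cC_P(M)$ is a ray.

Let $P$ be subcritical. By a \emph{$P$-potential} we mean a finite positive combination of functions $G(\cdot,y)$ and $Gf$, where $f\ge0$ is bounded and compactly supported. A nonnegative solution that is dominated by a $P$-potential is zero. If $u>0$ and $Pu=f\ge0$, then $u-Gf$ is a nonnegative solution. If $Q_P$ is the quadratic form of $P$, then for bounded $\psi$ with compact support,
\begin{equation}\label{var}
\int\psi\,G\psi\dd m=\sup_{0\ne\varphi\in C_0^\infty(M)}\frac{\big(\int\varphi\psi\dd m\big)^2}{Q_P(\varphi)} .
\end{equation}

Let $W\ge0$. If $P-W$ is subcritical, we denote its Green function by $G_W$. It satisfies
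\begin{equation}\label{resolvent}
G_W(x,y)=G(x,y)+\int G(x,z)W(z)G_W(z,y)\dd m(z),
\end{equation}
and it is the increasing limit of $G_{W\one_D}$ as $D$ exhausts $M$. If $\lambda_0(P,W,M)\ge1/\tau>0$, then Schur's test with a positive solution of $(P-W/\tau)u=0$ gives
\begin{equation}\label{schur}
\int Wf\,G(Wf)\dd m\le\tau\int Wf^2\dd m\qquad\text{for all } f\ge0 .
\end{equation}

Fix $o\in M$. The \emph{Martin boundary} of $P$ consists of the locally uniform limits of $G(\cdot,y_n)/G(o,y_n)$ along sequences $(y_n)$ that leave every compact set. Each $u\in\cC_P(M)$ is the integral of a unique finite measure on the set of minimal boundary points.

\subsection{The Na\"im kernel}
Fix a nonzero $0\le\phi\in C_0^\infty(M)$ and put
\[
g:=G\phi,\qquad K(x,y):=\frac{G(x,y)}{g(x)g(y)},\qquad K_W(x,y):=\frac{G_W(x,y)}{g(x)g(y)} .
\]

\begin{definition}
Let $\gamma>0$. We say that $P$ satisfies $(Q_\gamma)$ if there are a metric $d$ on $M$ and a constant $\Lambda\ge1$ such that
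\[
\Lambda^{-1}d(x,y)^{-\gamma}\le K(x,y)\le\Lambda\, d(x,y)^{-\gamma}\qquad\text{for all }x\ne y .
\]
\end{definition}

The kernel $K$ is \emph{quasimetric}, meaning that $1/K$ satisfies the triangle inequality up to a constant factor, if and only if $(Q_\gamma)$ holds for some $\gamma$ \cite[Proposition~14.5]{He}. This is the case when $G$ itself is quasimetric, by the Ptolemy inequality \cite[Lemma~2.2]{FNV}. It is also the case for the Laplacian in bounded Lipschitz or uniform domains of $\R^N$, $N\ge3$; see \cite{FNV,Ha}.

For fixed $x$ we have $K(x,\cdot)\asymp1$ outside any neighborhood of $x$, and $K(x,y)\to\infty$ as $y\to x$. Hence $d$ is bounded and induces the topology of $M$. We denote the completion of $(M,d)$ by $\widehat M$.

We shall use the following elementary criterion. A symmetric function $\rho\ge0$ that vanishes exactly on the diagonal is equivalent to a metric if and only if
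\begin{equation}\label{chain}
\rho(x_0,x_n)\le C\sum_{i=1}^n\rho(x_{i-1},x_i)\qquad\text{for all finite chains }x_0,\dots,x_n .
\end{equation}

\begin{definition}
A subcritical operator $P-W$ satisfies the \emph{boundary Harnack principle} $\mathrm{BHP}(C)$ if
\[
G_W(x,y)\,G_W(x',y')\le C\,G_W(x,y')\,G_W(x',y)
\]
whenever $y,y'\neq x$ and $K(x,x')\ge C\max\{K(x,y),K(x,y')\}$.
\end{definition}

\section{Aims and objectives}\label{sec-aims}

We now describe the three problems solved in this paper.

\subsection{The positive Liouville theorem}
The cone $\cC_{-\Delta+V}(\R^N)$ is at most one dimensional if $V$ is of Fuchsian type, that is, $|V|\le C(1+|x|)^{-2}$ \cite{P94}; see also \cite{Mu86}. The example $V=1$ shows that some upper bound on $V$ is needed. The known proofs also use the lower bound, or an integral substitute for it, in order to get a scale invariant Harnack inequality.

\begin{problem}\label{pb1}
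Is the lower bound needed? In particular, is $\cC_{-\Delta-W}(\R^N)$ at most one dimensional for every $W\ge0$?
\end{problem}

If $u,h$ are positive solutions, then $v=u/h$ solves $\dv(h^2\nabla v)=0$, and $h$ is superharmonic. For $N=3$ the weight $h^2$ is then a Muckenhoupt weight \cite[Chapter~3]{HKM}, so a positive answer can be read off from \cite{FKS}. The same route is open in $\R^N$ when $\lambda_0>1$, through reverse H\"older inequalities such as those of \cite{JMV}. It is closed in general for $N\ge4$, where the weights $h^2$ are not even uniformly doubling; take $h=(|x|^2+\ve^2)^{(2-N)/2}$. We show that the answer is nevertheless positive for $N=4$, and that it is negative for $N\ge5$.

\subsection{Green functions and critical Hardy-weights}
For a quasimetric Green function and $\lambda_0(P,W,M)>1$, Frazier, Nazarov and Verbitsky \cite{FNV} bound $G_W/G$ above and below by exponentials with different constants in the exponent. Their upper bound degenerates as $\lambda_0\to1$. At the other end, Ganguly and Pinchover \cite[Section~6]{GP} study the Hardy-weights $W_\mu:=\mu/G\mu$. They prove that $P-W_\mu$ is critical if $G\mu\le CG(\cdot,o)$.

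\begin{problem}\label{pb2}
Estimate $G_W$ up to a multiplicative constant, uniformly in $W\ge0$, and decide when $P-W$ is critical.
\end{problem}

Theorem~\ref{thm-liouville} and Corollary~\ref{cor-critical} do this in dimensions at most four.

\subsection{Maximal interval of stability}
The Martin boundary is stable under small and semismall perturbations \cite{Mu97,P89}. If $G$ is quasimetric and $W\ge0$ is $G$-semibounded, then $G_{\lambda W}\asymp G$ for all $\lambda<\lambda_0$ \cite[Theorem~4.3]{GP}. Equivalence of Green functions cannot hold for general $W$, since it forces $W$ to be $G$-bounded. Ancona's theory \cite{An87} identifies the Martin boundary without such equivalence, but it needs coercivity and uniform local bounds on the potential. At $\lambda=\lambda_0$, the theorems of Gou\"ezel \cite{Go} and of Ledrappier and Lim \cite{LL} rely on a cocompact group action.

\begin{problem}\label{pb3}
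Suppose that $K$ is quasimetric and that $W\ge0$ is arbitrary. For which $\lambda\in[0,\lambda_0]$ do $P$ and $P-\lambda W$ have the same Martin boundary?
\end{problem}

By Theorem~\ref{thm-martin}, they do for all $\lambda<\lambda_0$. Under $(Q_\gamma)$ with $\gamma<3$ they also do at $\lambda_0$, unless $P-\lambda_0W$ is critical. In $\R^N$ the relevant exponent is $\gamma=N-2$, and this is where dimension five comes from.

\section{A Harnack inequality for quotients}\label{sec-key}

The positive results of the paper all follow from the next proposition. Its point is that the measure $\sigma$ is arbitrary; in particular, it need not be doubling.

Let $(X,d)$ be a separable metric space and $z\in X$. Put $|x|:=d(x,z)$ and $B_r:=\{|x|<r\}$, and suppose that $X=B_3$. Let $k:X\times X\to(0,\infty]$ be a symmetric Borel kernel with
\begin{equation}\label{kernel}
\Lambda^{-1}\le k(x,y)\le\Lambda\, d(x,y)^{-\gamma},
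\end{equation}
where $\Lambda\ge1$ and $\gamma>0$.

\begin{proposition}\label{key}
Let $\sigma$ be a Borel measure on $X$. Let $u,h:X\to(0,\infty)$ be Borel functions that belong to $L^2(B_2,\sigma)$ and satisfy
\[
u=k(u\sigma)+u_0,\qquad h=k(h\sigma)+h_0\qquad\text{in }B_2,
\]
where $u_0,h_0\ge0$, $\sup_{B_2}u_0\le\Lambda\inf_{B_2}u_0$ and $\sup_{B_2}h_0\le\Lambda\inf_{B_2}h_0$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\gamma<3$;
\item[(b)] $\int f\,k(f\sigma)\dd\sigma\le\tau\int f^2\dd\sigma$ for all $f\ge0$, where $\tau<1$.
\end{enumerate}
Then
\[
\sup_{B_1}\frac uh\le C\inf_{B_1}\frac uh,
\]
where $C$ depends only on $\gamma$ and $\Lambda$, and on $\tau$ in case \textup{(b)}.
\end{proposition}

The proof is a De~Giorgi iteration for a nonlocal equation, in the spirit of \cite{CCV,DKP}. No Sobolev inequality is available for $\sigma$. It is replaced by the lower bound in \eqref{kernel}, together with a cutoff function adapted to the measure.

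\begin{lemma}\label{lem-cutoff}
Let $\gamma<3$, let $\alpha$ be a finite measure on $X$, and let $r,\delta\in(0,2]$. There is a function $\eta:X\to[0,1]$, equal to $1$ in $B_r$ and to $0$ outside $B_{r+\delta}$, such that
\[
\int k(x,y)\big(\eta(x)-\eta(y)\big)^2\dd\alpha(y)\le C\delta^{-3}\alpha(X)\qquad\text{for all }x\in X .
\]
\end{lemma}

\begin{proof}
Let $Z:=\alpha(X)$, and let $\vartheta$ be the image of $\alpha$ under $x\mapsto|x|$. By the weak type $(1,1)$ maximal inequality on the line, the set
\[
T:=\big\{s\in[r,r+\delta]\ \big|\ \vartheta([s-t,s+t])\le12Zt/\delta\ \text{ for all }t>0\big\}
\]
has length $|T|\ge\delta/2$. Put $\eta(x):=|T\cap[|x|,\infty)|/|T|$. This function is $2/\delta$-Lipschitz.

Fix $x\in X$ and $t>0$. If $\eta$ is not constant on $\{y\mid d(x,y)\le t\}$, then $T$ contains a point $s\in[|x|-t,|x|+t]$. In that case
\[
\alpha\{y\mid d(x,y)\le t\}\le\vartheta([s-2t,s+2t])\le24Zt/\delta .
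\]
So the shell $t/2<d(x,y)\le t$ contributes at most $Ct^{-\gamma}(t/\delta)^2Zt/\delta$ to the integral. The sum over $t=8,4,2,1,\frac12,\dots$ converges because $\gamma<3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By \eqref{kernel}, $u$ and $h$ are $\sigma$-integrable. Multiplying each of them by a constant, we may assume that
\[
\int u\dd\sigma+\inf_{B_2}u_0=\int h\dd\sigma+\inf_{B_2}h_0=1 .
\]
This normalization is symmetric in $u$ and $h$. It therefore suffices to prove that $v:=u/h\le C$ in $B_1$. Put $\mu:=h\sigma$. Then $\int v\dd\mu\le1$, and in $B_2$ we have $h=k\mu+h_0\ge\Lambda^{-1}$ and $u_0\le\Lambda$.

Let $L\ge2$ be a large constant, $a:=\max\{\gamma,3\}$ and $b:=2^{a+1}$. For $j\ge0$ define
\begin{gather*}
r_j:=1+2^{-j},\qquad l_j:=(2-2^{-j})L,\\
w_j:=(v-l_j)_+\one_{B_{r_j}},\qquad Z_j:=\int w_j\dd\mu .
\end{gather*}
We prove by induction that $Z_j\le b^{-j}$. This is clear for $j=0$. Assume that $Z_i\le b^{-i}$ for all $i\le j$, and put $\delta:=2^{-j-2}$.

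\medskip
\emph{Step 1: localization.} For every $l>0$ we have, in $B_2$,
\[
h\,(v-l)=k\big((v-l)_+\mu\big)-k\big((l-v)_+\mu\big)+u_0-lh_0 .
\]
The lower bound in \eqref{kernel} and the normalization give
\[
k\big((l-v)_+\mu\big)+lh_0\ge\Lambda^{-1}\Big(l\mu(X)-1+l\inf_{B_2}h_0\Big)=\Lambda^{-1}(l-1).
\]
Let $x\in B_{r_{j+1}+\delta}$. If $y\notin B_2$, then $d(x,y)\ge1/4$. If $y\in B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$, then $d(x,y)\ge2^{-i-3}$ and $(v-l_j)_+(y)\le w_i(y)$. Hence
\[
\int_{X\setminus B_{r_j}}k(x,y)(v-l_j)_+(y)\dd\mu(y)\le\Lambda4^\gamma+\Lambda\sum_{i<j}2^{(i+3)\gamma}b^{-i}\le3\Lambda8^\gamma .
\]
If $L\ge1+\Lambda^2(1+3\cdot8^\gamma)$, these three relations yield
\begin{equation}\label{local}
h\,(v-l_j)\le k(w_j\mu)\qquad\text{in }B_{r_{j+1}+\delta}.
\end{equation}

\medskip
\emph{Step 2: an energy estimate.} We claim that
\begin{equation}\label{energy}
\int_{B_{r_{j+1}}}w_j^2\dd\mu\le C\delta^{-a}Z_j^2 .
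\end{equation}
Let $\eta:X\to[0,1]$ be equal to $1$ in $B_{r_{j+1}}$ and to $0$ outside $B_{r_{j+1}+\delta}$, and put $f:=\eta w_j$. Integrate \eqref{local} against $\eta^2w_j\dd\mu$ and use the symmetry of $k$. This gives
\begin{equation}\label{ims}
\int hf^2\dd\mu\le\int f\,k(f\mu)\dd\mu+\tfrac12R,
\end{equation}
where
\[
R:=\iint k(x,y)\big(\eta(x)-\eta(y)\big)^2w_j(x)w_j(y)\dd\mu(x)\dd\mu(y).
\]
Note that $\int hf^2\dd\mu\le\int_{B_2}u^2\dd\sigma<\infty$.

In case (a), take $\eta$ from Lemma~\ref{lem-cutoff} with $\alpha=w_j\mu$. Then $R\le C\delta^{-3}Z_j^2$. The function $f$ vanishes outside $S:=\{v>l_j\}$, so
\[
\int f\,k(f\mu)\dd\mu\le\int f^2\,k(\one_S\mu)\dd\mu .
\]
Since $\mu(S)\le1/l_j\le1/2$, we have in $B_2$
\[
h-k(\one_S\mu)=k(\one_{X\setminus S}\,\mu)+h_0\ge\Lambda^{-1}(1-\mu(S))\ge(2\Lambda)^{-1}.
\]
Thus \eqref{ims} implies \eqref{energy}.

In case (b), take $\eta=\zeta^{\gamma/2}$, where $\zeta$ is a $1/\delta$-Lipschitz cutoff function. By homogeneity and continuity, for each $\ve>0$ there is $C_\ve$ such that
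\[
\big(s^{\gamma/2}-t^{\gamma/2}\big)^2\le2\ve\,(st)^{\gamma/2}+C_\ve|s-t|^\gamma\qquad\text{for all }s,t\ge0 .
\]
Hence $\frac12R\le\ve\int f\,k(f\mu)\dd\mu+C_\ve\Lambda\delta^{-\gamma}Z_j^2$. Condition (b), applied to $fh$, says that $\int f\,k(f\mu)\dd\mu\le\tau\int hf^2\dd\mu$. Choose $\ve$ with $(1+\ve)\tau<1$. Then \eqref{ims} and $h\ge\Lambda^{-1}$ give \eqref{energy}.

\medskip
\emph{Step 3: conclusion.} We have $w_{j+1}\le w_j^2/(l_{j+1}-l_j)$. By \eqref{energy},
\[
Z_{j+1}\le CL^{-1}b^{j}Z_j^2\le CL^{-1}b^{-j}\le b^{-j-1},
\]
provided that $L$ is large in terms of $\gamma$, $\Lambda$ and $\tau$. This completes the induction.

It follows that $w_j$ decreases to $0$ $\mu$-almost everywhere. For $x\in B_1$ we have $w_j\le v$ and $k(v\mu)(x)\le u(x)<\infty$, so $k(w_j\mu)(x)\to0$. Letting $j\to\infty$ in \eqref{local}, we get $v(x)\le2L$.
\end{proof}

\section{Liouville theorem and Green function estimate}\label{sec-liouville}

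In this section $M$ is complete, $B(x,r)$ denotes a Riemannian ball, and $P=-\dv(A\nabla)$ with $\Lambda^{-1}\le A\le\Lambda$. We assume that, for some $\nu>2$, all $0<r\le R$, and all balls $B=B(x,r)$,
\begin{equation}\label{VDPI}
\frac{m(B(x,R))}{m(B(x,r))}\le\Lambda\Big(\frac Rr\Big)^\nu,\qquad \int_B|f-f_B|^2\dd m\le\Lambda r^2\int_B|\nabla f|^2\dd m ,
\end{equation}
where $f_B$ is the mean of $f$ on $B$. These conditions hold with $\nu=\max\{N,3\}$ in $\R^N$, and on every complete manifold of nonnegative Ricci curvature with its Riemannian measure. Unless stated otherwise, constants depend only on $\Lambda$, $\nu$, and the parameter $\tau$ when it appears.

We use the following standard consequences of \eqref{VDPI}; see \cite[Chapter~5]{SC} and \cite{HS}. Let $D=B(z,4r)$, and let $\beta\in[0,\Lambda r^{-2}]$ be a constant.

\begin{enumerate}
\item[(F1)] Nonnegative solutions of $(P+\beta)u=0$ in $B(z,3r)$ satisfy the Harnack inequality in $B(z,2r)$. Positive supersolutions of $Pu=0$ satisfy the scale invariant weak Harnack inequality.
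\item[(F2)] The first Dirichlet eigenvalue of $P$ in $D$ is at least $cr^{-2}$. For $x,y\in B(z,3r)$,
\[
c\le\frac{m(B(z,r))}{r^2}\,G^D_{P+\beta}(x,y)\le C\Big(\frac{r}{\dist(x,y)}\Big)^{\nu-2}.
\]
\end{enumerate}
The last estimate is obtained by integrating in time the Gaussian bounds for the Dirichlet heat kernel of $D$.

\begin{theorem}\label{thm-harnack}
Let $V$ be a potential in $D=B(z,4r)$. Assume that either
\begin{enumerate}
\item[(a)] $\nu<5$ and $V\le\Lambda r^{-2}$, or
\item[(b)] $V\le0$ and $\lambda_0(P,-V,D)\ge1/\tau>1$.
\end{enumerate}
Then any two positive solutions $u,h$ of $(P+V)u=0$ in $D$ satisfy
\[
\sup_{B(z,r)}\frac uh\le C\inf_{B(z,r)}\frac uh .
\]
\end{theorem}

\begin{proof}
Let $\beta:=\Lambda r^{-2}$ in case (a) and $\beta:=0$ in case (b). Put $W:=\beta-V\ge0$, so that $(P+\beta)u=Wu$. On $X:=B(z,3r)$ consider the metric $\dist/r$, and set
\[
k:=\frac{m(B(z,r))}{r^2}\,G^D_{P+\beta},\qquad \mathrm d\sigma:=\frac{r^2}{m(B(z,r))}\,W\dd m .
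\]
By (F2), condition \eqref{kernel} holds with $\gamma=\nu-2$. The function $u_0:=u-G^D_{P+\beta}(Wu\one_X)$ is nonnegative and solves $(P+\beta)u_0=0$ in $X$, so (F1) applies to it. The same is true for $h$. Now apply Proposition~\ref{key}, using \eqref{schur} in case (b).
\end{proof}

For a positive function $h$ on $M$, put
\[
\underline h(x,r):=\inf_{B(x,r)}h,\qquad I_h(x,r):=\int_r^\infty\frac{s\dd s}{m(B(x,s))\,\underline h(x,s)^2}.
\]
The main result of this section answers Problems~\ref{pb1} and~\ref{pb2} in low dimensions. For $W=0$ and $h=1$, part (iii) is the Li--Yau estimate \cite{LY}.

\begin{theorem}\label{thm-liouville}
Let $W\ge0$ and $h\in\cC_{P-W}(M)$. Assume that $\nu<5$, or that $\lambda_0(P,W,M)\ge1/\tau>1$. Then the following hold.
\begin{enumerate}
\item[(i)] Every element of $\cC_{P-W}(M)$ is a constant multiple of $h$.
\item[(ii)] The operator $P-W$ is critical if and only if $I_h(o,1)=\infty$.
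\item[(iii)] If $P-W$ is subcritical, then for all $x\ne y$, with constants independent of $W$,
\[
G_W(x,y)\asymp h(x)h(y)\,I_h\big(x,\dist(x,y)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u\in\cC_{P-W}(M)$, and put $\tilde u:=u-h\inf_M(u/h)$. Either $\tilde u=0$ or $\tilde u>0$. In the second case, Theorem~\ref{thm-harnack} with $r\to\infty$ gives $\sup_M\tilde u/h\le C\inf_M\tilde u/h=0$, which is impossible.

(ii) and (iii). For a ball $D$, the kernel
\[
\Gamma_D(x,y):=\frac{G^D_{P-W}(x,y)}{h(x)h(y)}
\]
is the Dirichlet Green function of $-\dv(h^2A\nabla)$ in $D$. Fix $x\in M$, and put $\omega(r):=r^2/\big(m(B(x,r))\,\underline h(x,r)^2\big)$. Since $Ph\ge0$, the weak Harnack inequality shows that the infimum of $h$ over a ball is equivalent to its infimum over any sub-ball of comparable radius. In particular, $\omega(s)\asymp\omega(r)$ for $r\le s\le2r$. We claim that
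\begin{equation}\label{annulus}
\Gamma_{B(x,2r)}(x,y)\asymp\omega(r)\qquad\text{if }\dist(x,y)=r .
\end{equation}

Let $D:=B(x,2r)$, $B':=B(x,r/20)$ and $B'':=B(y,r/20)$. Apply Theorem~\ref{thm-harnack} to $G^D_{P-W}$ and $h$, once in each variable. We get $\Gamma_D\asymp\Gamma_D(x,y)$ on $B'\times B''$.

Choose $x'\in B'$ and $y'\in B''$ at which $h\le C\underline h(x,r)$. Since $G^D_{P-W}\ge G_P^D$, (F2) gives $\Gamma_D(x',y')\ge c\,\omega(r)$. This is the lower bound in \eqref{annulus}.

For the upper bound, let $\psi:=\one_{B'\cup B''}$. By \eqref{var} for the operator $-\dv(h^2A\nabla)$, and by the eigenvalue bound in (F2),
\[
c\,\Gamma_D(x,y)\,m(B')m(B'')\le\int\psi\,\Gamma_D\psi\dd m\le\frac{Cr^2}{\underline h(x,2r)^2}\,m(D).
\]
This proves \eqref{annulus}.

We now sum over scales, as in \cite{GT}. Let $r=\dist(x,y)$ and $D_j:=B(x,2^jr)$. For $j\ge1$, the function $\Gamma_{D_{j+1}}(x,\cdot)-\Gamma_{D_j}(x,\cdot)$ solves $\dv(h^2A\nabla v)=0$ in $D_j$. By \eqref{annulus}, its boundary values are equivalent to $\omega(2^jr)$. By the maximum principle, so is its value at $y$. Therefore
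\[
\lim_{j\to\infty}\Gamma_{D_j}(x,y)\asymp\sum_{j\ge0}\omega(2^jr)\asymp I_h(x,r),
\]
whether the two sides are finite or not. Both assertions follow.
\end{proof}

In Euclidean space, one half of the Fuchsian condition is enough.

\begin{corollary}\label{cor-fuchs}
Let $2\le N\le4$, let $P=-\dv(A\nabla)$ be uniformly elliptic in $\R^N$, and let $V\le C(1+|x|)^{-2}$. Then $\cC_{P+V}(\R^N)$ is empty or a ray.
\end{corollary}

\begin{proof}
Let $u,h\in\cC_{P+V}(\R^N)$. Cover the sphere $|x|=R$ by a bounded number of balls of radius $R/8$ centered on it. Theorem~\ref{thm-harnack} gives $\max u/h\le C\min u/h$ on the sphere, with $C$ independent of $R$. By the maximum principle for $u/h$, the same holds in the ball $|x|\le R$. Conclude as in Theorem~\ref{thm-liouville}(i).
\end{proof}

\begin{corollary}\label{cor-critical}
Let $N\in\{3,4\}$, and let $P=-\dv(A\nabla)$ be uniformly elliptic in $\R^N$. Let $0\le\mu\in L^q_{\rm loc}$ be nonzero with $G\mu<\infty$, and put $W_\mu:=\mu/G\mu$. Then $P-W_\mu$ is critical if and only if
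\[
\int_1^\infty\Big(\int_{\R^N}\frac{\mu(y)\dd y}{(r+|y|)^{N-2}}\Big)^{-2}\frac{\mathrm dr}{r^{N-1}}=\infty .
\]
\end{corollary}

\begin{proof}
The function $h=G\mu$ belongs to $\cC_{P-W_\mu}(\R^N)$, and $G(x,y)\asymp|x-y|^{2-N}$. The inner integral is equivalent to $\underline h(0,r)$: one inequality holds pointwise, and the other follows by averaging over $B(0,r)$. Apply Theorem~\ref{thm-liouville}(ii).
\end{proof}

\begin{remark}
Theorem~\ref{thm-liouville}(ii) contains a Liouville comparison principle in which only minima are compared. Let $\nu<5$, let $W_1,W_2\ge0$, and let $h_i\in\cC_{P_i-W_i}(M)$, where $P_1,P_2$ are operators of the type considered in this section. If $P_1-W_1$ is critical and $\underline{h_2}(o,r)\le C\underline{h_1}(o,r)$ for all $r$, then $P_2-W_2$ is critical. The principle of \cite{P07} allows general potentials, but requires a pointwise comparison.
\end{remark}

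\section{Nonuniqueness in dimensions five and higher}\label{sec-counter}

We next show that the condition $\nu<5$ is sharp. When $N\ge5$, a superharmonic function $h$ can be so large near a half-line that, for the weight $h^2$, the half-line behaves like a separate end.

\begin{theorem}\label{thm-counter}
\textup{(i)} Let $N\ge5$. There is a smooth potential $W>0$ such that $\cC_{-\Delta-W}(\R^N)$ contains a function $h\ge1$ and infinitely many linearly independent functions $u_j\le h$.

\textup{(ii)} Let $N\ge6$ and $0<\ve<1$. There is a smooth potential $W$ with $0<W\le C(1+|x|)^{-2+2\ve}$ such that $\cC_{-\Delta-W}(\R^N)$ is infinite dimensional.
\end{theorem}

\begin{proof}
\emph{Step 1: the potential.} Put $U_{z,\varrho}(x):=(|x-z|^2+\varrho^2)^{(2-N)/2}$. Then
\begin{equation}\label{bubble}
-\Delta U_{z,\varrho}=\frac{N(N-2)\varrho^2}{(|x-z|^2+\varrho^2)^2}\,U_{z,\varrho}.
\end{equation}
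Moreover, $U_{z,\varrho}$ is the Newtonian potential of $-\Delta U_{z,\varrho}$, and $\int(-\Delta U_{z,\varrho})\dd x$ depends only on $N$.

Choose unit vectors $e_1,e_2,\dots$ such that $\inf_{j\ne i}|e_i-e_j|>0$ for each $i$. Define
\[
h_i(x):=2^{-i}\int_2^\infty s^\beta\,U_{se_i,\varrho(s)}(x)\dd s,\qquad h:=h_0+\sum_{i\ge1}h_i,\qquad W:=\frac{-\Delta h}h .
\]
The parameters, together with an auxiliary function $r(s,t)$ for $\frac12<t<1$, are as follows:
\[
\begin{array}{lllll}
\text{(i)}& h_0=1,&\beta=-2,&\varrho(s)=\exp(-s^6),& r(s,t)=\varrho(s)^t;\\[1mm]
\text{(ii)}& h_0=0,&2\beta=N-4-\ve/2,&\varrho(s)=s^{1-\ve},& r(s,t)=t\varrho(s).
\end{array}
\]
Since $\beta<N-3$, the functions $h$ and $W$ are smooth and positive. In case (ii), \eqref{bubble} gives
\[
W(x)\le C\sup_{i,s}\big(|x-se_i|^2+\varrho(s)^2\big)^{-1}\le C(1+|x|)^{-2+2\ve}.
\]

Put $f_i:=h_i/h$ and $h_i':=h-h_i$. Then
\[
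F_i:=-\dv(h^2\nabla f_i)=h_i'\,(-\Delta h_i)-h_i\,(-\Delta h_i').
\]
We claim that $F_i\in L^1(\R^N)$. Indeed,
\begin{align*}
\int U_{z,\varrho}\,(-\Delta U_{z',\varrho'})\dd x&\le\int|x-z|^{2-N}(-\Delta U_{z',\varrho'})\dd x\\
&=C\,U_{z',\varrho'}(z)\le C|z-z'|^{2-N},
\end{align*}
and $|se_i-s'e_j|\ge c_i(s+s')$ for $j\ne i$. Hence
\[
\|F_i\|_1\le C_i\int_2^\infty\!\!\int_2^\infty\frac{(ss')^\beta}{(s+s')^{N-2}}\dd s\dd s'+Ch_0\int_2^\infty s^\beta\dd s .
\]
This is finite, because $\beta=-2$ in case (i), while $0<2\beta<N-4$ and $h_0=0$ in case (ii).

\medskip
\emph{Step 2: the tubes.} Let $\theta$ range over the unit sphere of $e_i^\perp$. The $i$-th tube is the image of
\[
\Phi_i(s,t,\theta):=se_i+r(s,t)\theta,\qquad s>2,\quad \tfrac12<t<1 .
\]
This map is injective, $|\partial_s\Phi_i|\le C$, and its Jacobian is $J=r^{N-2}|\partial_tr|$. We have $r\le s$, and $\varrho(s')\le4r$ for $s\le s'\le s+r$. Integrating over these $s'$ only, we get
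\begin{equation}\label{tube}
h_i(\Phi_i)\ge c_i\,s^\beta r^{3-N}.
\end{equation}
In case (i), $|\partial_tr|=s^6r$ and $r\le1$, so $h^2J\ge c_is^2r^{5-N}\ge c_is^2$. In case (ii), $h^2J\ge c_is^{2\beta}\varrho^{5-N}\ge c_is^{1+\ve/2}$, since $N\ge6$. In both cases $(h^2J)^{-1}$ is integrable in $(s,t,\theta)$.

Let $\langle\varphi\rangle_{i,s}$ denote the mean of $\varphi(\Phi_i(s,t,\theta))$ with respect to $(t,\theta)$. Let $\varphi$ be Lipschitz with compact support. Integrating along the curves $s\mapsto\Phi_i(s,t,\theta)$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{trace}
|\langle\varphi\rangle_{i,s}|\le\epsilon_i(s)\,\|h\nabla\varphi\|_2,\qquad\text{where }\lim_{s\to\infty}\epsilon_i(s)=0 .
\end{equation}

For large $s$ we have $r=o(s)$, and hence
\[
h_i'(\Phi_i)\le h_0+C_i\int_2^\infty s'^\beta(s+s')^{2-N}\dd s'.
\]
The right-hand side is bounded in case (i), and is $O(s^{\beta+3-N})$ in case (ii). By \eqref{tube}, $h_i'/h_i\to0$ on the $i$-th tube as $s\to\infty$, uniformly in $(t,\theta)$. Therefore
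\begin{equation}\label{limits}
\lim_{s\to\infty}\langle f_j\rangle_{i,s}=\delta_{ij}.
\end{equation}

\medskip
\emph{Step 3: the solutions.} Let $v_{j,R}$ solve $\dv(h^2\nabla v)=0$ in $B(0,R)$ with boundary values $f_j$. Then $0\le v_{j,R}\le1$. Extend $\varphi:=f_j-v_{j,R}$ by zero outside the ball. Since $|\varphi|\le1$,
\[
\|h\nabla\varphi\|_2^2=\int F_j\varphi\dd x\le\|F_j\|_1 .
\]
Along a sequence $R\to\infty$, the functions $v_{j,R}$ converge locally uniformly to an entire solution $v_j$ with $0\le v_j\le1$. By \eqref{trace}, $|\langle f_j-v_j\rangle_{i,s}|\le\epsilon_i(s)\|F_j\|_1^{1/2}$. Together with \eqref{limits}, this gives $\langle v_j\rangle_{i,s}\to\delta_{ij}$.

Thus the functions $u_j:=v_jh$ are linearly independent nonnegative solutions of $(-\Delta-W)u=0$. They are positive by the strong maximum principle.
\end{proof}

\begin{remark}
Let $N\ge3$. The metric $h^{4/(N-2)}|\mathrm dx|^2$ has nonnegative scalar curvature exactly when $h$ is superharmonic, and its harmonic functions are the solutions of $\dv(h^2\nabla v)=0$. So for $N=3,4$, positive harmonic functions are constant for every conformal metric of nonnegative scalar curvature on $\R^N$. For $N\ge5$, Theorem~\ref{thm-counter}(i) gives a complete conformal metric of positive scalar curvature whose space of bounded harmonic functions is infinite dimensional. We do not know whether a counterexample with bounded $W$ exists for $N=5$.
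\end{remark}

\section{Maximal interval of stability of the Martin boundary}\label{sec-martin}

We return to a general subcritical operator $P$ of the form \eqref{P}, with no assumption on the geometry of $M$. In this section $B(x,r)$ denotes a ball of the metric $d$ in $(Q_\gamma)$.

\begin{theorem}\label{thm-martin}
Assume that the Na\"im kernel of $P$ is quasimetric.
\begin{enumerate}
\item[(i)] Let $W\ge0$ and $0\le\lambda<\lambda_0:=\lambda_0(P,W,M)$. Then $P-\lambda W$ satisfies $\mathrm{BHP}(C)$, where $C$ depends only on $\lambda/\lambda_0$ and on the constants in $(Q_\gamma)$.
\item[(ii)] There is a single constant $C$ such that every subcritical operator $P-W$ with $W\ge0$ satisfies $\mathrm{BHP}(C)$ if and only if $(Q_\gamma)$ holds for some $\gamma<3$.
\item[(iii)] Let $W\ge0$, and suppose that $P-W$ is subcritical and satisfies $\mathrm{BHP}(C)$ for some $C$. Then its Martin compactification is $\widehat M$, and all boundary points are minimal. The cones $\cC_{P-W}(M)$ and $\cC_P(M)$ are affinely homeomorphic.
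\end{enumerate}
\end{theorem}

In particular, suppose that $(Q_\gamma)$ holds with $\gamma<3$, that $W\ge0$, and that $\cC_{P-W}(M)\ne\emptyset$. Then either $P-W$ is critical, or it has the same Martin boundary as $P$.

\begin{proof}[Proof of \textup{(i)} and of the sufficiency in \textup{(ii)}]
In (i) we rename $\lambda W$ as $W$. By monotone convergence we may assume that $W$ has compact support. Put $\mathrm d\sigma:=Wg^2\dd m$.

Given $x$ and $y,y'\ne x$, let $3r:=\min\{d(x,y),d(x,y')\}$ and $X:=B(x,3r)$. Consider $u:=K_W(\cdot,y)$ and $h:=K_W(\cdot,y')$. Both are bounded on $B(x,2r)\cap\operatorname{supp}W$. By \eqref{resolvent},
\[
u=K(\one_Xu\sigma)+u_0,\qquad u_0:=K(\cdot,y)+K(\one_{M\setminus X}\,u\sigma).
\]
For $x_1,x_2\in B(x,2r)$ and $w\notin X$ we have $d(x_1,w)\le5d(x_2,w)$. Hence $\sup u_0\le\Lambda^25^\gamma\inf u_0$ on $B(x,2r)$. The same applies to $h$.

Apply Proposition~\ref{key} with the metric $d/r$, the kernel $r^\gamma K$ and the measure $r^{-\gamma}\sigma|_X$. In (i), condition (b) holds with $\tau=\lambda/\lambda_0$ by \eqref{schur}. In (ii), condition (a) holds. We obtain $u(x)h(x')\le Cu(x')h(x)$ for all $x'\in B(x,r)$. After increasing $C$, this is $\mathrm{BHP}(C)$.
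\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We first check that $\widehat M$ is compact. Otherwise there is an infinite sequence $(y_n)$ with $d(y_n,y_l)\ge\ve$ for $n\ne l$. It leaves every compact set, so a subsequence of $G(\cdot,y_n)/g(y_n)$ converges to some $u\in\cC_P(M)$. For each $x$, we have $d(x,y_n)\ge\ve/2$ for all $n$ but at most one. Hence $u\le Cg$, which is impossible because $g$ is a $P$-potential.

The rest follows the classical passage from a boundary Harnack principle to the Martin boundary \cite{An78}. Let $\cK_y:=G_W(\cdot,y)/G_W(o,y)$. For $\xi\in\widehat M\setminus M$, a \emph{kernel at $\xi$} is a locally uniform limit of $\cK_{y_n}$ with $y_n\to\xi$. Every $\xi$ has a kernel. By compactness, every Martin boundary point of $P-W$ is a kernel at some $\xi$.

By $\mathrm{BHP}(C)$, there is $\Theta>1$ such that, whenever $\Theta r\le d(\xi,o)$,
\begin{equation}\label{martin}
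\cK_y(x)\le C\cK_{y'}(x)\qquad\text{for }y,y'\in B(\xi,r),\ x\notin B(\xi,\Theta r).
\end{equation}
Letting $r\to0$, we see that any two kernels at $\xi$ are equivalent in $M$.

Let $F(\xi,r)$ be the compact set of Martin boundary points that are limits of sequences in $B(\xi,r)$. Fixing $y'$ in \eqref{martin}, we see that all members of $F(\xi,r)$ are dominated outside $B(\xi,\Theta r)$ by a single $(P-W)$-potential.

Now let $\xi'\ne\xi$, and take $r$ so small that $B(\xi,\Theta r)$ and $B(\xi',\Theta r)$ are disjoint and do not contain $o$. Let $\cK$ be a kernel at $\xi$. Suppose that $0\le u\le\cK$, and that $u$ is the integral of a finite measure on $F(\xi',r)$. Then $u$ is dominated in all of $M$ by the sum of two $(P-W)$-potentials, so $u=0$. This has two consequences. First, $\cK$ is not a kernel at $\xi'$. Second, the representing measure of $\cK$ gives no mass to $F(\xi',r)$.

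Countably many such sets $F(\xi',r)$ cover all kernels at points other than $\xi$. Hence there is a minimal kernel at $\xi$. Every kernel at $\xi$ is equivalent to it, and therefore equal to it.

So $y\mapsto\cK_y$ extends continuously and injectively to $\widehat M\setminus M$, and all these kernels are minimal. The Martin representation is then an affine homeomorphism from the nonzero finite positive measures on $\widehat M\setminus M$, with the weak$^*$ topology, onto $\cC_{P-W}(M)$. The same holds for $W=0$, since $P$ itself satisfies $\mathrm{BHP}(C)$.
\end{proof}

For the necessity in (ii), we need finite networks of small resistance. The dichotomy in the next proof is related to the characterization of snowflake metrics in \cite{TW}.

\begin{lemma}\label{lem-network}
Suppose that $(Q_\gamma)$ fails for every $\gamma<3$, and let $\ve>0$. Then there are distinct points $x_0,\dots,x_n$ and weights $p_i>0$ with $\sum p_i=1$ that have the following properties. With $\kappa:=K(x_0,x_n)$, we have $K(x_{i-1},x_i)\ge\kappa/\ve$ for $1\le i\le n$, and
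\begin{equation}\label{network}
\kappa\max_i(f_i-f_n)^2\le\ve\sum_{i<j}K(x_i,x_j)\,p_ip_j\,(f_i-f_j)^2\qquad\text{for all }f\in\R^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho:=K^{-1/3}$, with $\rho=0$ on the diagonal. For a chain $x_0,\dots,x_n$, write $\rho_i:=\rho(x_{i-1},x_i)$ and $D:=\rho(x_0,x_n)$. Thus $\kappa=D^{-3}$.

\medskip
\emph{Case 1: $\rho$ is not equivalent to a metric.} By \eqref{chain}, there are chains of distinct points for which $S/D$ is arbitrarily small, where $S:=\sum\rho_i$. Put $p_i:=(\rho_i+\rho_{i+1})/(2S)$, with $\rho_0=\rho_{n+1}=0$. Then $K(x_{i-1},x_i)p_{i-1}p_i\ge1/(4S^2\rho_i)$. By the Cauchy--Schwarz inequality,
\[
\max_i(f_i-f_n)^2\le4S^3\sum_{i=1}^nK(x_{i-1},x_i)\,p_{i-1}p_i\,(f_i-f_{i-1})^2 .
\]
Both assertions follow once $4(S/D)^3\le\ve$.

\medskip
\emph{Case 2: $\rho$ is equivalent to a metric.} We claim that for every even $n\ge4$ there is a chain with $n$ steps and $\max\rho_i<4D/n$.

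Suppose that this fails for some $n$. Then $D\le(n/4)\max\rho_i$ for all chains with at most $n$ steps. Choose $p>1$ with $(n/4)^p\le n/2$. We show, by induction on the number of steps, that every chain satisfies $D^p\le(n/2)S$, where now $S:=\sum\rho_i^p$.

Take the longest initial subchain, possibly empty, whose sum is at most $2S/n$. Then take one more step, and repeat. This cuts the chain into at most $n$ pieces. Each piece is a single step, or a shorter chain with sum at most $2S/n$. By the induction hypothesis, the endpoints of each piece satisfy $\rho^p\le S$. Hence $D^p\le(n/4)^pS\le(n/2)S$.

By \eqref{chain}, $\rho^p$ is equivalent to a metric. So $(Q_{3/p})$ holds, contrary to our assumption. This proves the claim.

By continuity, the points of the chain may be taken distinct. Since $\rho$ is equivalent to a metric, $K(x_i,x_j)\ge c\kappa\,n^3/|i-j|^3$, with $c$ independent of $n$. Take $p_i:=1/(n+1)$, and put
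\[
E_l:=\sum_{i=0}^{n-l}(f_{i+l}-f_i)^2,\qquad E:=\sum_{l=1}^n\frac{nE_l}{l^3}.
\]
The sum in \eqref{network} is at least $c\kappa E$.

Fix $i$ and an integer $1\le l\le\sqrt n$. If $l>n-i$, then $(f_i-f_n)^2\le lE_1$. Otherwise, let $a$ be the mean of $f_i,\dots,f_{i+l-1}$, and let $b$ be the mean of $f_{n-l+1},\dots,f_n$. Then $l(b-a)=\sum_{j=i}^{n-l}(f_{j+l}-f_j)$, while $(a-f_i)^2$ and $(b-f_n)^2$ are at most $lE_1$. In either case,
\[
(f_i-f_n)^2\le3nE_l/l^2+6lE_1 .
\]
Divide by $l$ and sum over $l\le\sqrt n$. This gives $\frac12(\log n)(f_i-f_n)^2\le9E$. Both assertions follow for large $n$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm-martin}\textup{(ii)}]
Fix $\gamma$ and $d$ as in $(Q_\gamma)$. Suppose that $\mathrm{BHP}(C_0)$ holds for all subcritical operators $P-W$ with $W\ge0$, but that no exponent smaller than $3$ is admissible. Apply Lemma~\ref{lem-network} with a small $\ve$. The constants below do not depend on $\ve$.

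Let $\ell:=d(x_0,x_n)$, so that $\kappa\asymp\ell^{-\gamma}$. The steps of the chain have $d$-length less than $\ell/4$. So there is an index $j$ such that the mutual distances of $x_0,x_j,x_n$ lie in $[\ell/4,2\ell]$.

\medskip
\emph{Step 1: the potential.} Choose disjoint, relatively compact neighborhoods $U_i\subset B(x_i,\ell/100)$ of the points $x_i$. We take them so small that $K\ge\frac12K(x_i,x_l)$ on $U_i\times U_l$ for $i\ne l$, and $p_n^2K\ge\kappa/\ve$ on $U_n\times U_n$. Let $\mu_i$ be a probability measure on $U_i$ with bounded density, and put
\[
\mu:=\sum_ip_i\mu_i,\qquad h:=K\mu,\qquad W:=\frac{\mu-p_n\mu_n}{g^2h}.
\]
Then $gh=G(\mu/g)$ and $(P-W)(gh)=p_n\mu_n/g$. So $P-W$ is subcritical. Since $gh\le G_W(\mu/g)$, it follows that $h=p_nK_W\mu_n$. Set
\[
\Gamma(x,y):=\frac{K_W(x,y)}{h(x)h(y)} .
\]

\medskip
\emph{Step 2: $\Gamma$ is small on the chain.} For $\varphi\in C_0^\infty(M)$, write $f:=\varphi/(gh)$ and $f_i:=\int f\dd\mu_i$. By \eqref{var}, we have $Q_P(\varphi)\ge2\int\varphi\psi\dd m-\int\psi\,G\psi\dd m$. Taking $\psi=f\mu/g$, we get
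\[
Q_{P-W}(\varphi)\ge\frac12\iint K(x,y)\big(f(x)-f(y)\big)^2\dd\mu(x)\dd\mu(y)+p_n\int f^2h\dd\mu_n .
\]
By Jensen's inequality and \eqref{network}, the first term is at least $\frac{\kappa}{2\ve}\max_i(f_i-f_n)^2$. The second term is at least $\frac\kappa\ve f_n^2$. Hence $f_i^2\le4\ve\kappa^{-1}Q_{P-W}(\varphi)$ for every $i$.

Now use \eqref{var} for $P-W$, with $\psi=\mu_i/(gh)$. We obtain $\iint\Gamma\dd\mu_i\dd\mu_i\le4\ve/\kappa$. Since $\Gamma$ is positive definite, also $\iint\Gamma\dd\mu_0\dd\mu_j\le4\ve/\kappa$. So there are $x\in U_0$ and $y\in U_j$ with $\Gamma(x,y)\le4\ve/\kappa$.

\medskip
\emph{Step 3: every ball contains a point where $h$ is not large.} We claim that
\begin{equation}\label{light}
\inf_{B(z,r)}h\le Cr^{-\gamma}\qquad\text{for }z\in M,\ 0<r\le\ell .
\end{equation}
Let $H$ be the infimum, and let $t:=2\Lambda r^{-\gamma}$, so that $\{K(\cdot,z)\ge t\}\subset B(z,r)$. On the boundary of $\{K(\cdot,z)>t\}$, the $P$-supersolution $gh$ dominates $(H/t)\,G(\cdot,z)/g(z)$. By the minimality of $G$, it does so on $\{K(\cdot,z)\le t\}$ as well. Since $d$ is bounded, we deduce that
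\[
h\ge(H/t)\min\{t,K(\cdot,z)\}\ge cH/t\qquad\text{in }M.
\]
On the other hand, $\int gh\phi\dd m=\mu(M)=1$. This proves \eqref{light}.

\medskip
\emph{Step 4: contradiction.} Let $\theta>0$ be small in terms of $C_0$, $\gamma$ and $\Lambda$. For $x'\in B(x,\theta\ell)$ and $w\in U_n$, $\mathrm{BHP}(C_0)$ gives
\[
K_W(x,w)K_W(x',y)\le C_0K_W(x,y)K_W(x',w).
\]
Integrating against $\mu_n$, we get $\Gamma(x',y)\le C_0\Gamma(x,y)$. In the same way, $\Gamma(x',y')\le C_0\Gamma(x',y)$ for $y'\in B(y,\theta\ell)$. By \eqref{light}, we can choose $x'$ and $y'$ with $h(x'),h(y')\le C\kappa$. Then
\[
c\kappa\le K(x',y')\le K_W(x',y')\le4C_0^2\,\ve\kappa^{-1}h(x')h(y')\le C\ve\kappa ,
\]
which is false for small $\ve$.
\end{proof}

\begin{remark}
Part (ii) characterizes the uniform boundary Harnack principle. We do not claim that its failure always changes the Martin boundary, although it does in $\R^N$ by Theorem~\ref{thm-counter}. The symmetry of $P$ is used in \eqref{ims}, and the nonsymmetric case remains open.
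\end{remark}

\section{Positive solutions on the hyperbolic space}\label{sec-hyp}

We finish by computing the critical exponent for the operators
\[
P_\alpha:=-\Delta_{\Hy^N}-\alpha(N-1-\alpha),\qquad\alpha\ge(N-1)/2 .
\]
Let $\varrho$ be the hyperbolic distance. It is classical that $P_\alpha$ is subcritical, with $G\asymp e^{-\alpha\varrho}$ for $\varrho\ge1$. For $\varrho\le1$ we have $G\asymp\varrho^{2-N}$ if $N\ge3$, and $G\asymp\log(2/\varrho)$ if $N=2$.

\begin{lemma}\label{lem-hyp}
The operator $P_\alpha$ satisfies $(Q_\gamma)$ for $\gamma=2\alpha$, and for no smaller $\gamma$. The completion $\widehat{\Hy^N}$ is the closed ball.
\end{lemma}

\begin{proof}
We use the ball model and write $\delta_x:=1-|x|$. Then $e^{\varrho(x,y)}\asymp1+|x-y|^2/(\delta_x\delta_y)$ and $g(x)\asymp\delta_x^\alpha$. Treating separately the cases $|x-y|\ge\delta_x/2$ and $|x-y|<\delta_x/2$, we find that
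\[
\rho(x,y):=K(x,y)^{-1/(2\alpha)}\asymp|x-y|+\delta_x\,\chi\big(|x-y|/\delta_x\big).
\]
Here $\chi$ is constant on $[1,\infty)$. On $(0,1]$ it is given by $\chi(t)=t^{(N-2)/(2\alpha)}$ if $N\ge3$, and by $\chi(t)=(\log(e^2/t))^{-1/(2\alpha)}$ if $N=2$. The function $\chi$ is nondecreasing and $\chi(t)/t$ is nonincreasing, so $\chi$ is subadditive.

We verify \eqref{chain}. The term $|x_0-x_n|$ is controlled by the triangle inequality. Let $l$ be the first index with $|x_l-x_0|\ge\delta_{x_0}/2$, or $l=n$ if there is none. Then $\delta_{x_i}\asymp\delta_{x_0}$ for $i<l$. By subadditivity,
\[
\sum_{i\le l}\rho(x_{i-1},x_i)\ge c\,\delta_{x_0}\chi\big(|x_l-x_0|/\delta_{x_0}\big)\ge c\,\delta_{x_0}\chi\big(|x_n-x_0|/\delta_{x_0}\big).
\]
So $(Q_{2\alpha})$ holds. The formula for $\rho$ shows that the completion is the closed ball.

Finally, let $p>1$. Consider $n$ equally spaced points on a half circle of radius $1-1/n$ centered at the origin. Along this chain $\sum\rho^p\le Cn^{1-p}\to0$, while $\rho$ between the endpoints stays bounded below. So $\rho^p$ violates \eqref{chain}.
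\end{proof}

\begin{theorem}
\textup{(i)} Let $N\ge2$, $W\ge0$ and $0\le\lambda<\lambda_0(P_\alpha,W,\Hy^N)$. Then the Martin boundary of $P_\alpha-\lambda W$ is the sphere at infinity.

\textup{(ii)} Let $-\Delta_{\Hy^N}+V$ be subcritical. Suppose that $N=2$ and $\sup V<3/4$, or that $N=3$ and $\sup V<-3/4$. Then its Martin boundary is the sphere at infinity.

\textup{(iii)} The boundary Harnack principle holds uniformly for all subcritical operators $P_\alpha-W$ with $W\ge0$ if and only if $\alpha<3/2$.
\end{theorem}

\begin{proof}
Assertions (i) and (iii) follow from Lemma~\ref{lem-hyp} and Theorem~\ref{thm-martin}. In (ii), subcriticality forces $\sup V\ge-(N-1)^2/4$. Hence $\sup V=-\alpha(N-1-\alpha)$ for some $\alpha\ge(N-1)/2$, and the hypothesis means that $\alpha<3/2$. Apply Theorem~\ref{thm-martin} to $P_\alpha$ with $W:=\sup V-V$.
\end{proof}

Assertion (ii) requires no lower bound on $V$, no coercivity, and no group invariance.

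\end{document}
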